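# Three-Body Correction to the Luttinger Parameter of One-Dimensional van der Waals Gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** The speed of sound of a one-dimensional quantum gas can be estimated from its two-body phase shift, but the accuracy of this estimate for real atoms has not been established. We consider non-binding potentials with a repulsive core, an attractive well and a van der Waals tail. For a fixed number of atoms on a ring, we prove that every level is given by the asymptotic Bethe ansatz plus an explicit three-body term, with a relative error of sixth order in the density. It follows that the two-body formula of Valiente and Öhberg is exact through fourth order and fails at fifth. The missing terms, of orders $\rho^5$ and $\rho^6\ln\rho$, depend only on the scattering length and the dispersion coefficient. We obtain their coefficients in closed form in the limit of many atoms.

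***Introduction.*** Light atoms confined to a line form Luttinger liquids [1], whose long-wavelength physics is fixed by the speed of sound $v$ and the Luttinger parameter $K_L$. Galilean invariance relates the two through $K_L=v_F/v$ [2], where $v_F$ is the Fermi velocity at density $\rho=k_F/\pi$. The remaining number depends on the atomic potential, and for helium and hydrogen it has been computed by Monte Carlo methods [3–5]. Valiente and Öhberg [6] proposed to obtain it from the two-body phase shift $\theta$ alone. Their prescription amounts to

$$\frac{v}{v_F}=\Big(\frac{k}{k_F}\Big)^2,\qquad k=k_F\Big[1-\frac{\theta(k)}{\pi}\Big].\tag{1}$$

It agrees well with the simulations, but it rests on a universality hypothesis and has no error estimate.

Controlled results are scarcer. For repulsive potentials, Agerskov, Reuvers and Solovej [7] proved that the ground-state energy is that of hard rods to first order in $\rho a$, with $a$ the scattering length (see also [8]). The same was proposed at second order in Ref. [9]. For finite-range forces, Wang and Tan [10] found that three-body collisions enter at relative order $\rho^6$, through a scattering hypervolume. None of these works covers a potential with both an attractive well and a tail $-C_6/x^6$.

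In this Letter we show that for such potentials

$$\frac1{K_L}=\Big(\frac{k}{k_F}\Big)^2+\frac{62}{1575\pi}\,a\beta^4k_F^5+\frac{14}{25\pi^2}\,a^2\beta^4k_F^6\ln(k_FR)+\dots,\tag{2}$$

where $k$ solves Eq. (1), $\beta^4=mC_6/\hbar^2$, and $R$ is a fixed microscopic length. The omitted terms are of order $k_F^6$. We prove the expansion, with its remainder, at fixed atom number $N$, and then let $N\to\infty$ in each coefficient. We do not prove that the remainder is uniform in $N$.

***Atoms on a ring.*** We set $\hbar^2/2m=1$, so that $v_F=2k_F$ and $C_6=2\beta^4$. An odd number $N\ge5$ of spin-polarised fermions, or of bosons with a hard core, move on a ring of length $L$ with Hamiltonian

$$H=T+U=-\sum_j\partial_j^2+\sum_{i<j}\sum_{n\in\mathbb Z}V(x_i-x_j+nL).\tag{3}$$

We make two assumptions.

(i) $V$ is even, infinite for $|x|<\sigma$ (with $\sigma=0$ allowed for fermions), and bounded elsewhere. It vanishes at infinity, with $V'(x)=6C_6x^{-7}+O(x^{-9})$.

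(ii) The atoms do not bind. For some $\tau>0$, the operator $(1-\tau)T+U$ for $N$ atoms on the infinite line is non-negative.

The potential need not be weak. We fix $R\ge\sigma,|a|$ and expand in $\epsilon=\rho R$.

Two-body scattering states behave as $\sin(kr+\theta(k))$ at large separation $r$. We write $\theta(k)=-ka+\delta(k)$, where $\delta$ is odd and of order $k^3$. For a set $\mathbf n$ of distinct integers $n_1<\dots<n_N$, the asymptotic Bethe ansatz [11] is

$$k_jL+2\sum_l\theta\Big(\frac{k_j-k_l}{2}\Big)=2\pi n_j,\qquad E_B(\mathbf n)=\sum_jk_j^2 .\tag{4}$$

The total momentum is $P=2\pi\sum_jn_j/L$.

For $\delta=0$ these equations describe hard rods of diameter $a$, which may be negative. Order the atoms, put $x_{j+N}=x_j+L$, and define $y_j=x_j-(j-\frac{N+1}2)a$. The rods are then free fermions on a ring of length $L'=L-Na$ [12], with momenta $p_j=(2\pi n_j-aP)/L'$. We denote their normalised states by $|\mathbf n\rangle$. One iteration of Eq. (4) gives

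$$E_B=\sum_jp_j^2-\frac4{L'}\sum_{j<l}(p_l-p_j)\,\delta\Big(\frac{p_l-p_j}2\Big)+O(\rho^2\epsilon^6).\tag{5}$$

***Beyond two-body universality.*** Let $D_{j,\nu}=y_{j+\nu}-y_j$. Two $\nu$-th neighbours are at the physical distance $D_{j,\nu}+\nu a$, since each atom between them adds a length $a$. The phase shift describes an isolated pair, whose distance would be $D_{j,\nu}+a$. The tail feels this difference. Expanding $V(D+\nu a)-V(D+a)$ in $a$ suggests the correction

$$W=6aC_6\sum_{j=1}^N{\sum_{\nu\ge2}}'\ \frac{\nu-1}{D_{j,\nu}^{7}}-63a^2C_6\sum_{j=1}^N\frac{\Theta(D_{j,2}-R)}{D_{j,2}^{8}},\tag{6}$$

where the prime omits multiples of $N$ and $\Theta$ is the step function. The following theorem, proved in the Supplemental Material, shows that nothing else is missing.

**Theorem.** *Assume (i) and (ii). Fix $N$ and a free-fermion level, specified by the values of $\sum n_j$ and $\sum n_j^2$. Let $\mathbf n,\mathbf n'$ run over the $g$ sets with these values. As $\epsilon\to0$, exactly $g$ eigenvalues of $H/\rho^2$ with momentum $P$ tend to this level. Up to $O(\rho^2\epsilon^6)$, the corresponding energies are the eigenvalues of the Hermitian matrix*

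$$E_B(\mathbf n)\,\delta_{\mathbf n'\mathbf n}+\langle\mathbf n'|W|\mathbf n\rangle .\tag{7}$$

The factor $\nu-1$ in Eq. (6) counts the atoms between a pair, so the first term is a three-body operator. For three momenta $p_1<p_2<p_3$, put $t=(p_2-p_1)(p_3-p_2)$ and $d=p_3-p_1$. The diagonal elements are (see Supplemental Material)

$$\langle W\rangle=\frac{aC_6}{L'^2}\sum_{\rm triples}\Big[6w+\frac{21}{40}\,a\,t^2d^2\ln\epsilon\Big]+\mathcal I+O(\rho^2\epsilon^6),\qquad w=\frac{\pi}{180}\,\frac{t^2(2d^2+t)}{d}.\tag{8}$$

The term $\mathcal I$ comes from periodic images. It equals $aC_6(N/L')^7$ times a number of order $N^{-5}$.

***Calculation of the speed of sound.*** Write $N=2n_F+1$. The ground state fills $|n|\le n_F$. The lowest state of momentum $q=2\pi/L$ has $n_F$ replaced by $n_F+1$. Both have $g=1$. We define $v_N$ as their energy difference divided by $q$.

Put $\lambda=(1-\rho a)^{-1}$ and $Q=\lambda k_F$. The first sum in Eq. (5) changes by $\lambda^2q^2(N-1/N)+q^2/N$, and the second telescopes. Since $qv_F=Nq^2$, the Bethe energies contribute to $v_N/v_F$ the amount

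$$\lambda^2\Big[1-\frac2\pi\delta(Q)\Big]+F_N+O(\epsilon^6),\qquad F_N=\frac{1-\lambda^2}{N^2}+\frac{2\lambda^2}{\pi N}\,\delta\Big(\frac QN\Big).\tag{9}$$

Equation (1) can be rewritten as $k=Q[1-\delta(k)/\pi]$. The first term of Eq. (9) is therefore $(k/k_F)^2+O(\epsilon^6)$. This derives the two-body formula without a universality hypothesis.

The sum over triples also telescopes. Let $f$ be a symmetric function of three quantum numbers that depends only on their differences. Shifting the ground-state triples that contain $n_F$ by one unit shows that the excitation changes $\sum_{\rm triples}f$ by

$$\sum_{|n|<n_F}\big[f(n_F+1,-n_F,n)-f(n_F+1,n_F,n)\big].\tag{10}$$

For both kernels in Eq. (8), the second term is $O(N^{-2})$ because $t=O(1/N)$. The first gives a Riemann sum with two atoms at the Fermi points and a third in the sea, so that $d=2Q$ and $t=Q^2-p^2$. Using $\int_{-Q}^Qt^2dp=16Q^5/15$ and $\int_{-Q}^Qt^3dp=32Q^7/35$, we find

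$$\int_{-Q}^{Q}w\,dp=\frac{124\pi}{4725}\,Q^6,\qquad\int_{-Q}^{Q}t^2d^2\,dp=\frac{64}{15}\,Q^7 .\tag{11}$$

In Eq. (8) we may replace $L'$ by $L$, and hence $Q$ by $k_F$, at a cost $O(\rho^2\epsilon^6)$. Dividing by $qv_F$ yields, for every odd $N\ge5$,

$$\frac{v_N}{v_F}=\Big(\frac k{k_F}\Big)^2+F_N+A_N\,a\beta^4k_F^5+B_N\,a^2\beta^4k_F^6\ln(k_FR)+O(\epsilon^6).\tag{12}$$

Here $A_N$ and $B_N$ are pure numbers. As $N\to\infty$, $F_N\to0$ and

$$A_N\to\frac{12}{8\pi^2}\cdot\frac{124\pi}{4725}=\frac{62}{1575\pi},\qquad B_N\to\frac{21}{20}\cdot\frac1{8\pi^2}\cdot\frac{64}{15}=\frac{14}{25\pi^2}.\tag{13}$$

This is Eq. (2).

Summing Eqs. (5) and (8) over the Fermi sea gives, in the same sense, the equation of state

$$\frac EN=\frac{Q^2}3-\frac8{\pi Q}\int_0^Qp(Q-p)\,\delta(p)\,dp+\frac{31\,a\beta^4k_F^7}{11025\pi}+\frac{7\,a^2\beta^4k_F^8}{225\pi^2}\ln(k_FR)+\dots\tag{14}$$

Inserting it term by term in $v^2=2\rho\,\partial_\rho^2(E/L)$ returns Eq. (2). The phonon energy and the compressibility thus give the same Luttinger parameter.

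***Light atomic gases.*** Equation (2) needs no input beyond the phase shift and $C_6$. It applies at low density to $^3$He and to the spin-polarised hydrogen isotopes, provided their potentials obey (ii), which we have not checked. It does not apply to $^4$He, which binds. For an attractive tail, Eq. (1) underestimates $K_L$ when $a<0$ and overestimates it when $a>0$.

Two limits provide independent checks. First, take hard rods with a weak tail, at any density. First-order perturbation theory gives the energy shift $\sum\langle V(D_{j,\nu}+\nu a)\rangle$. Equation (5) with the Born phase shift gives $\sum\langle V(D_{j,\nu}+a)\rangle$. Their difference is the expression from which Eq. (6) was obtained.

Second, take a weak finite-range potential and replace $6C_6D^{-7}$ by $V'(D)$. By Eq. (S15) below, each triple then contributes $-7a\,t^2d^2\int y^6V\,dy/(120L^2)$. A hypervolume $D_F$ contributes $D_Ft^2d^2/(6L^2)$. We thus recover the term $-\frac7{10}\alpha_1\alpha_5$ of the Born formula for $D_F$ in Ref. [10], where $\alpha_n=\frac12\int_0^\infty y^{n+1}V\,dy$ and $a\simeq\alpha_1$. For a van der Waals tail $\alpha_5$ diverges, which is why three-body effects appear one order earlier.

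***Conclusions.*** We have determined the spectrum of a dilute ring of van der Waals atoms up to relative order $\rho^6$. The two-body formula for the Luttinger parameter holds through fourth order. At fifth order the tail couples three atoms, with a strength still fixed by two-body data. Equation (2) includes this effect and the logarithm that follows it. The next term involves short-distance three-body physics, as it does for finite-range forces [10]. A bound on the remainder that is uniform in $N$, like the first-order bound of Ref. [7], remains to be found.

---

# Supplemental Material

We choose the unit of length so that $\rho=1$. Then $L=N$, $R=\epsilon$ and $C_6=O(\epsilon^4)$. Constants $C,c>0$ may depend on $N$, the level and the shape of $V$, but not on $\epsilon$.

## I. Two-body estimates

For a distance $r$, put $s=r+2\epsilon$ and $\omega=(\epsilon/s)^4$. By (i), $|V(r)|\le C\omega/s^2$ for $r\ge\sigma$. The Jost solution $f_k=e^{ikr}(1+\mu_k)$ of $-2f''+Vf=2k^2f$ obeys the Volterra equation [13]

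$$\mu_k(r)=\frac12\int_r^\infty\frac{e^{2ik(x-r)}-1}{2ik}\,V(x)\,[1+\mu_k(x)]\,dx .$$

The $n$-th $k$-derivative of the fraction is at most $C(x-r)^{n+1}$, and $\int_\sigma^\infty x|V|dx\le C$. Gronwall's inequality and induction on $n$ give

$$|\partial_k^n\partial_r^i\mu_k(r)|\le C\,\omega\,s^{\,n-i},\qquad n\le3,\quad i\le1 .\tag{S1}$$

Moving $N-2$ atoms far away shows that (ii) also holds for two atoms. This implies $f_0(\sigma)\ne0$. Otherwise, cutting $f_0$ off at a large distance would give states whose energy tends to zero while their kinetic energy does not.

Hence $\theta(k)=-\arg f_k(\sigma)$, taken modulo $\pi$ with $\theta(0)=0$, is odd and three times differentiable. For bounded $k$ and $n\le3$,

$$|\theta^{(n)}(k)|\le C\epsilon^n\quad(n\ge1),\qquad|\delta^{(n)}(k)|\le C\epsilon^3 .\tag{S2}$$

Equation (4) reads $k_j=p_j-\frac2{L'}\sum_l\delta(\frac{k_j-k_l}2)$. By (S2) this is a contraction, with solution $k_j=p_j+O(\epsilon^3)$. Equation (5) follows.

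## II. Approximate eigenfunctions

We work with ordered atoms and gaps $r_l=x_{l+1}-x_l\ge\sigma$. Wave functions vanish at $r_l=\sigma$ and are invariant under the relabelling $x_j\to x_{j+1}$. At fixed $P$, all integrals run over the simplex of gaps. The interaction is

$$U=\sum_lV(r_l)+U_{\rm far},\qquad U_{\rm far}=\sum_j{\sum_{\nu\ge2}}'V(x_{j+\nu}-x_j).$$

*Pair $l$* consists of atoms $l,l+1$, and *triple $j$* of atoms $j,j+1,j+2$. With $s_l,\omega_l$ evaluated at $r_l$, define

$$\ell_j=s_j+s_{j+1},\qquad\Delta_j=s_js_{j+1}\ell_j,\qquad b_j=\epsilon^4\ell_j^{-6}.$$

Let $\chi$ be a smooth step from $1$, for arguments below $1/4$, to $0$, for arguments above $1/2$. For a large fixed $M$, set

$$\chi_l=\chi\Big(\frac{s_l}{s_{l-1}}\Big)\chi\Big(\frac{s_l}{s_{l+1}}\Big),\qquad\eta=\prod_j\Big[1-\chi\Big(\frac{\ell_j}{M\epsilon}\Big)\Big].$$

These cutoffs have four properties.

- (a) On the support of $\chi_l$, $s_l\le s_{l\pm1}/2$. In particular $\chi_l\chi_{l+1}=0$.
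- (b) Where $\chi_l\neq1$, we have $s_l\ge\ell_j/5$ for $j=l-1$ or $j=l$.
- (c) On the support of $\eta$, $s_l\le3\epsilon$ implies $\chi_l=1$ and $\chi_{l\pm1}=0$.
- (d) The set $B=\{\eta\ne1\}$ has volume $O(\epsilon^2)$.

For a permutation $\pi$, extended periodically, put $\kappa_l=(k_{\pi(l+1)}-k_{\pi l})/2$ and

$$e_\pi={\rm sgn}(\pi)\exp\Big[i\sum_jk_{\pi j}x_j+i\sum_{j<l}\theta\Big(\frac{k_{\pi l}-k_{\pi j}}2\Big)\Big].$$

By Eq. (4), cyclic relabelling permutes the $e_\pi$, so we may start the labels wherever convenient. For a set $S$ of disjoint pairs, let $\chi_S=\prod_{l\in S}\chi_l$ and define

$$\Phi_S=\sum_\pi e_\pi\prod_{l\in S}\mu_{\kappa_l}(r_l),\qquad\Psi=\eta\sum_S\chi_S\Phi_S .\tag{S3}$$

The function $\Psi$ obeys the boundary condition. At $r_l=\sigma$, property (c) combines the terms into multiples of $e^{i\theta(\kappa)}f_\kappa(\sigma)-e^{-i\theta(\kappa)}f_{-\kappa}(\sigma)=0$.

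The two-body equation gives $(T-E_B)\Phi_S=-\sum_{l\in S}V(r_l)(\Phi_S+\Phi_{S\setminus l})$. The residual $\mathcal R=(H-E_B)\Psi$ is therefore

$$\mathcal R=\sum_S\Big\{[T,\eta\chi_S]\Phi_S+\eta\chi_S\Big[\sum_{l\notin S}(1-\chi_l)V(r_l)+U_{\rm far}\Big]\Phi_S\Big\}.\tag{S4}$$

**Lemma.** *Suppose that $n$ pairs of $S$ share an atom with triple $j$, and that each of them has $s_l\le\ell_j$. This condition holds on the support of $\chi_S$. Then*

$$|\Phi_S|\le C\,\ell_j^{\,3-n}\prod_{l\in S}\omega_ls_l .\tag{S5}$$

*A derivative $\partial_i$ multiplies this bound by $C/s_l$ if atom $i$ belongs to a pair $l\in S$, and by $C/\ell_j$ otherwise. On the support of $\chi_S$ we also have*

$$|\Phi_S|\le C\Delta_j\prod_{l\in S}\omega_l .\tag{S6}$$

*Proof.* Average over the exchange of the two momenta in each pair $l\in S$. The dependence on $r_l$ becomes the odd part in $\kappa_l$ of $e^{i(\kappa_lr_l+\theta(\kappa_l))}\mu_{\kappa_l}(r_l)$. Write it as $\kappa_lh_{\kappa_l}(r_l)$. By (S1) and (S2), $|\partial_\kappa^{u}\partial_r^ih|\le C\omega s^{u+1-i}$ for $u\le2$ and $i\le1$.

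Next, sum over the permutations of the three momenta in the triple, after factoring out the symmetric phase $\exp[i(k_{\pi j}+k_{\pi(j+1)}+k_{\pi(j+2)})x_j]$. The summand is a polynomial of degree $n\le2$ in these momenta, namely $\prod_{l\in S}\kappa_l$, times a function $F$. The derivatives of $F$ of order $u\le3-n$ are bounded by $C\ell_j^{u}\prod\omega_ls_l$. Antisymmetrisation in three variables annihilates polynomials of degree below three. Only the Taylor remainder of $F$ of order $3-n$ survives, which proves (S5).

A derivative either acts on some $h$ and costs $1/s_l$, or brings down a momentum. The latter raises the degree by at most one. This proves the statement on derivatives.

For (S6), suppose $s_j\le s_{j+1}$, the other case being symmetric. Then $j+1\notin S$, and we need the factor $s_j\ell_j^2$. If $j\in S$, use (S5). If $j-1\in S$, use (S5) for triple $j-1$, whose size is at most $2s_j$. Otherwise, repeat the argument with pair $j$ added to $S$ and with $\mu$ and $\omega$ replaced by $1$ for that pair. ∎

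We now bound the terms of (S4).

*Potential terms.* By (b), the square bracket is at most $C\sum_jb_j$. With (S6), these terms are bounded by $C\sum_jb_j\Delta_j\prod_{l\in S}\omega_l$.

*Derivatives of $\chi_l$.* Each such term involves a triple $j$ containing pair $l$, and is supported where $s_j$, $s_{j+1}$ and $\ell_j$ are comparable. The derivative acts on atoms of that triple and costs $1/\ell_j$. The second derivative in $[T,\chi_S]$ costs either $1/\ell_j$ or $1/s_{l'}$ with $l'\in S$. A factor $1/s_{l'}$ is cancelled by the $s_{l'}$ in (S5). The term is thus at most

$$C\ell_j\prod_{l'\in S}\omega_{l'}\le Cb_j\Delta_j\prod_{l'\in S\setminus l}\omega_{l'} .$$

*Derivatives of $\eta$.* These are supported where some $\ell_j$ is of order $\epsilon$. There $\Phi_S=O(\epsilon^3)$ and each derivative costs at most $C/\epsilon$. The term is $O(\epsilon)$, which is the size of $b_j\Delta_j$ there.

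Altogether,

$$|\mathcal R|\le C\sum_jb_j\Delta_j\le C\sum_j\epsilon^4\ell_j^{-3}.\tag{S7}$$

Hardy's inequality gives $\|\varphi/s_j\|\le C\|\nabla\varphi\|$ for any $\varphi$ that obeys the boundary condition. The two gaps of a triple carry the measure $\ell\,d\ell$, so $\|\epsilon^4\ell_j^{-2}\|^2\le C\epsilon^8\int_\epsilon^\infty\ell^{-3}d\ell=C\epsilon^6$. Hence

$$|\langle\varphi,\mathcal R\rangle|\le C\epsilon^3\|\nabla\varphi\| .\tag{S8}$$

## III. Matrix elements of the residual

Let $\Psi$ and $\Psi'$ belong to sets $\mathbf n$ and $\mathbf n'$ of the same free level. The hard-rod functions are $\Phi^0=\sum_\pi e^0_\pi$, with $e_\pi^0={\rm sgn}(\pi)\exp(i\sum_jp_{\pi j}y_j)$, and similarly $\Phi^{0\prime}$. They have the same energy $E^0$. We normalise integrals so that they have unit norm on the hard-rod domain $r_l>a$. We shall prove

$$\langle\Psi',\mathcal R\rangle=\langle\mathbf n'|W|\mathbf n\rangle+O(\epsilon^6).\tag{S9}$$

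Since $\Phi^0$ is analytic and antisymmetric in the $y_j$, it is divisible by their Vandermonde product. Thus $|\Phi^0|\le C\Delta_j$ and $|\Phi^0|\le C\ell_j^2s_l$ for all $j,l$, on both domains.

Every error below is controlled by one of two integrals:

$$\int\epsilon^3\,b_j\Delta_j=O(\epsilon^6),\qquad\int b_j\Delta_j\,\ell_j^2\,s_l\omega_l=O(\epsilon^6).\tag{S10}$$

The first is at most $C\epsilon^7\int_\epsilon^\infty\ell^{-2}d\ell$. The second is at most $C\epsilon^4\int s\,\omega\,ds=O(\epsilon^6)$. For $l\notin\{j,j+1\}$ this follows from $\Delta_j\le\ell_j^3$. For $l\in\{j,j+1\}$ it follows from $\Delta_j\le s_l\ell_j^2$ and $\int_s^\infty\ell^{-2}d\ell=1/s$.

*Step 1: reduction to hard rods.* On $B$ the wave functions are $O(\epsilon^3)$ and $\mathcal R=O(\epsilon)$, so by (d) this set contributes $O(\epsilon^6)$. Outside $B$ we make four replacements.

1. Replace $\Psi'$ by $\Phi^{0\prime}$. We have $\Phi'_\emptyset-\Phi^{0\prime}=O(\epsilon^3)$, and (S5) bounds every other term of $\Psi'$ by $C\ell_j^2s_l\omega_l$ for some $l$. Both errors are covered by (S7) and (S10).
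2. In (S4), keep only $S=\emptyset$ in the potential terms and only single pairs in the commutators. Each discarded term is at most $Cb_j\Delta_j\omega_l$, so the second integral applies.
3. In the remaining terms, replace $k_j$ by $p_j$ and $\theta(k)$ by $-ka$ in $e_\pi$ and $\kappa_l$. This changes them by $O(\epsilon^3b_j)$, so the first integral applies.
4. Change the domain from $r_l>\sigma$ to $r_l>a$. The two differ by strips on which $\omega_l\ge3^{-4}$, so the second integral applies again.

To write the result, define

$$\Xi_{j,\nu}=\sum_\pi e^0_\pi\,\mu_\kappa(D_{j,\nu}+a),\qquad\kappa=\tfrac12(p_{\pi(j+\nu)}-p_{\pi j}).$$

Then $\langle\Psi',\mathcal R\rangle=\langle\Phi^{0\prime},\eta\mathcal R^0\rangle+O(\epsilon^6)$, where

$$\mathcal R^0=\sum_l\big\{[T,\chi_l]\,\Xi_{l,1}+(1-\chi_l)V(r_l)\Phi^0\big\}+U_{\rm far}\Phi^0 .\tag{S11}$$

Only the support of $\eta$ matters from now on. There, by (c), $\mu$ and $V$ are needed only outside the core. For $\nu\ge2$ we also have $D_{j,\nu}\ge\ell_j/2$ and $D_{j,\nu}\ge cM\nu\epsilon$.

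*Step 2: removal of the two-body part.* Set

$$Z=\sum_l(1-\chi_l)\,\Xi_{l,1}+\sum_j{\sum_{\nu\ge2}}'\,\Xi_{j,\nu}.$$

The Lemma and (b) bound the first sum by $C\sum_j\epsilon^4/\ell_j$. Antisymmetrising over triple $j$ as in the Lemma gives $|\Xi_{j,\nu}|\le C\epsilon^4D_{j,\nu}^{-4}\min(D_{j,\nu},1)^3$ for $\nu\ge2$. Hence $|Z|\le C\sum_j\epsilon^4/\ell_j\le C\epsilon^3$.

The two-body equation reads $(T-E^0)\Xi_{j,\nu}=-V(D_{j,\nu}+a)(\Phi^0+\Xi_{j,\nu})$. The products $V\Xi$ that arise in $(T-E^0)Z$ are $O(\epsilon^3\sum_jb_j)$. Therefore

$$\mathcal R^0=-(T-E^0)Z+\widetilde W\Phi^0+O\Big(\epsilon^3\sum_jb_j\Big),\tag{S12}$$

$$\widetilde W=\sum_j{\sum_{\nu\ge2}}'\big[V(D_{j,\nu}+\nu a)-V(D_{j,\nu}+a)\big].$$

The last term of (S12) is covered by (S10).

The function $Z$ vanishes on each face $y_{l+1}=y_l$. By (c), the term $\Xi_{l,1}$ is absent there, and all other terms involving atom $l$ or $l+1$ have weight one. The coefficient of $e_\pi^0$ in $Z$ is then symmetric under exchange of $p_{\pi l}$ and $p_{\pi(l+1)}$, while $e_\pi^0$ changes sign.

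Green's identity thus has no boundary terms, and

$$\langle\eta\Phi^{0\prime},(T-E^0)Z\rangle=\langle[T,\eta]\Phi^{0\prime},Z\rangle=O(\epsilon^6).$$

The last estimate holds because the integrand is supported in the closure of $B$, where its two factors are $O(\epsilon)$ and $O(\epsilon^3)$.

*Step 3: expansion of the tail.* Integrating the asymptotic form of $V'$ gives

$$V(D+\nu a)-V(D+a)=\frac{6aC_6(\nu-1)}{D^7}-\frac{21a^2C_6(\nu^2-1)}{D^8}+O\Big(\frac{\nu^3\epsilon^7}{D^9}\Big).$$

All sums over $\nu$ converge, because $D_{j,\nu}\ge c\nu$ for $\nu>N$. Since $|\Phi^0|\le CD_{j,2}^3$, the remainder contributes at most $C\epsilon^7\int_\epsilon^\infty D^{-2}dD=O(\epsilon^6)$. For $\nu\ge3$ the second term also contributes $O(\epsilon^6)$, since $|\Phi^0|\le CD_{j,3}^6$.

In the first term we may drop $\eta$, because $\int_BD_{j,2}^{-1}=O(\epsilon)$. In the second term with $\nu=2$ we may replace $\eta$ by $\Theta(D_{j,2}-\epsilon)$. The two cutoffs differ only within $B\cap\{D_{j,2}>\epsilon\}$, where the integrand is $O(\epsilon^4)$. What remains is the matrix element of $W$, which proves (S9).

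## IV. Proof of the theorem

*Coercivity.* Some gap always has length at least one. Choose a smooth partition $\sum_j\zeta_j^2=1$ with $\zeta_j$ supported where $r_j\ge1/2$. On that support, cut the ring at gap $j$. The interactions across the cut are $O(\epsilon^4)$, and (ii) applies to the rest. The IMS formula [14], $T=\sum_j\zeta_jT\zeta_j-\sum_j|\nabla\zeta_j|^2$, gives

$$H+C\ge\tau T+1 .\tag{S13}$$

*Counting the levels.* For a smooth function $\phi$ supported away from collisions, $U\phi\to0$ uniformly as $\epsilon\to0$. By the min–max principle, the free levels bound the limiting levels from above.

Conversely, let $\varphi_\epsilon$ be normalised and have bounded energy. By (S13), a subsequence converges to some $\varphi$, weakly in $H_0^1$ and strongly in $L^2$. Expanding $\langle\varphi_\epsilon-\phi,(H+C)(\varphi_\epsilon-\phi)\rangle\ge0$ gives

$$\liminf\,\langle\varphi_\epsilon,(H+C)\varphi_\epsilon\rangle\ge2\,{\rm Re}\langle\phi,(T+C)\varphi\rangle-\langle\phi,(T+C)\phi\rangle .$$

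Letting $\phi\to\varphi$ shows that $\liminf\langle H\rangle\ge\langle\varphi,T\varphi\rangle$. By min–max again, the levels in each momentum sector converge to the free ones, with multiplicity.

*Locating the levels.* We use a form of Kato's argument [15]. Let $\Pi$ project on the $g$ eigenvalues that approach the chosen level. The rest of the spectrum in this sector stays at a distance at least $c$ from $E_B$. Since $(1-\Pi)\Psi=(H-E_B)^{-1}(1-\Pi)\mathcal R$, Eqs. (S8) and (S13) give

$$\|(H+C)^{1/2}(1-\Pi)\Psi\|\le C\|(H+C)^{-1/2}\mathcal R\|\le C\epsilon^3 .$$

Together with (S9), this yields

$$\langle\Pi\Psi',(H-E_B)\Pi\Psi\rangle=\langle\mathbf n'|W|\mathbf n\rangle+O(\epsilon^6).$$

By (S5), $|\Psi-\Phi^0|\le C\epsilon$ pointwise. The $g$ vectors $\Pi\Psi$ therefore have Gram matrix $G=1+O(\epsilon)$ and form a basis of the range of $\Pi$. In this basis $H$ is represented by ${\rm diag}(E_B)+G^{-1}[\langle W\rangle+O(\epsilon^6)]$. Since $\langle W\rangle=O(\epsilon^5)$, this differs from the Hermitian matrix (7) by $O(\epsilon^6)$. Gershgorin's theorem, applied in an eigenbasis of (7), completes the proof. ∎

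## V. The three-body kernel

In the state $|\mathbf n\rangle$, the three-point density is $L'^{-3}\sum_{\rm triples}|\det(e^{ip_iz_j})|^2$. Place the points at $(z_1,z_2,z_3)=(0,z,y)$, and let $I(y)$ be the integral of $|\det|^2$ over $0<z<y$. Expanding the determinant gives

$$I(y)=6y-\sum_{i<j}\Big[2y\cos p_{ij}y+\frac{4\sin p_{ij}y}{p_{ij}}+\frac{4p_{ij}\sin p_{ij}y}{p_{li}\,p_{lj}}\Big],\tag{S14}$$

where $p_{ij}=p_i-p_j$ and $l$ is the third index. At short distance $|\det|\simeq\frac12td\,zy(y-z)$, so

$$I(y)=\frac{t^2d^2}{120}\,y^7+O(y^9).\tag{S15}$$

Counting the atoms between the two ends turns the first term of Eq. (6) into

$$\frac{6aC_6}{L'^2}\sum_{\rm triples}w+\mathcal I,\qquad w=\int_0^\infty\frac{I(y)}{y^7}\,dy .$$

Here $\mathcal I$ counts intermediate points that are periodic images of an end:

$$\mathcal I=12aC_6L'\int_{L'}^\infty\lfloor y/L'\rfloor\,\rho_2(y)\,y^{-7}dy .$$

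The pair density obeys $0\le\rho_2\le(N/L')^2$, which gives the size stated after Eq. (8).

By (S15), we may subtract from each term of (S14) its Taylor polynomial through $y^5$. With these subtractions, and for $p>0$,

$$\int_0^\infty\frac{\cos py}{y^6}\,dy=-\frac{\pi p^5}{240},\qquad\int_0^\infty\frac{\sin py}{y^7}\,dy=-\frac{\pi p^6}{1440}.$$

Put $u=p_2-p_1$ and $u'=p_3-p_2$, so that $t=uu'$ and $d=u+u'$. Then

$$w=\frac\pi{360}\Big[4(u^5+u'^5+d^5)+\frac{u^8+u'^8-d^8}{td}\Big].$$

The identities $u^5+u'^5=d^5-5d^3t+5dt^2$ and $u^8+u'^8=d^8-8d^6t+20d^4t^2-16d^2t^3+2t^4$ reduce the bracket to $4dt^2+2t^3/d$. This is the kernel in Eq. (8).

Finally, the distribution of $D_{j,2}$ agrees with the one given by $I$ up to configurations with a fourth atom in the interval, which are $O(y^{14})$. By (S15), the second term of Eq. (6) therefore has expectation

$$-\frac{63}{120}\,\frac{a^2C_6}{L'^2}\,\ln\frac1\epsilon\sum_{\rm triples}t^2d^2+O(\epsilon^6),$$

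which completes the derivation of Eq. (8).
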